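\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\begin{document}

\begin{center}
{\Large\bf The Newton-Hooke Particle with Arbitrary Torsion:\\ Canonical Analysis and a Critical Mass}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent The covariant formulation of the Newton-Hooke particle given in \cite{B} is extended to Newton-Cartan backgrounds with arbitrary torsion and to a mass that depends on position and time. The constraint analysis goes through in every case, but the quantum theory meets an obstruction. The twist of the clock form, with eigenvalues $\pm ib_j$, defines a critical mass $m_c=\frac{\hbar}{2}\sum_j b_j$. Consider a stationary background with compact space, or with a confining Hooke potential and bounded fields. We prove that a particle uniformly lighter than $m_c$ has finitely many quantum states, and none when the cosmological radius is small. If $m>m_c$ at a single point it has infinitely many. For scale invariant backgrounds the conserved norm is shown to be positive and the asymptotic number of levels is found. The case of a uniform twist is solved exactly, both classically and quantum mechanically.
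\end{abstract}

\section{Introduction}

Cartan's geometric form of Newtonian gravity \cite{Cartan} replaces the spacetime metric by a clock form $\tau$ and a degenerate spatial metric. Quantum mechanics on such a manifold was formulated by Kucha\v{r} \cite{Kuch} and by Duval and K\"unzle \cite{DK}. With a cosmological constant the galilean group is deformed to a Newton-Hooke group, and the free particle becomes an oscillator or an inverted oscillator \cite{BLL,GP}.

Following an earlier treatment of the free particle \cite{BM}, Banerjee \cite{B} coupled the Newton-Hooke particle to Newton-Cartan geometry, carried out Dirac's constraint analysis and obtained a Schroedinger equation. That work has two restrictions. The mass is constant, the variable case being left open. Also, the clock form is proportional to $dt$, so that its twist $\tau\wedge d\tau$ vanishes.

The second restriction is common, and is usually imposed on grounds of causality \cite{GSWW}. Twisting backgrounds nevertheless occur as sources for energy transport \cite{GA}, in the gauging of the Schroedinger algebra \cite{BCRR} and in null reductions. The Schroedinger action for arbitrary torsion is known \cite{GA,J,GPR}, but much less is known about its solutions. The closest work is that of Lambert, Mouland and Orchard \cite{LMO}, who treat free fields in a uniform twist of maximal rank. Landau levels produced by torsion \cite{LN} and energy dependent fluxes \cite{LSZ} have appeared in other models. We know of no general criterion for a particle on a twisting background to have quantum states.

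In this paper both restrictions are removed and such a criterion is found. It compares the mass with a critical mass $m_c$ built from the twist. On a stationary background the number of states is finite if $m$ stays below $m_c$, and infinite if $m$ exceeds $m_c$ anywhere. No spatial symmetry is assumed, and the rank of the twist may vary. We also obtain a positive norm and the asymptotic number of levels for an infinite dimensional family of twisting backgrounds.

Several tools come from analysis. The role of the sum $\sum_j b_j$ in lower bounds for subelliptic operators goes back to Melin \cite{Melin}, Folland and Stein \cite{FS} and Rothschild and Stein \cite{RS}. Its magnetic counterpart is found in \cite{AHS,HM}. Section 5 gives a covariant version of this mechanism with explicit remainders. To count levels we use a theorem of Demailly \cite{Dem} (see also \cite{CdV}). Freezing the energy in an energy dependent operator is a familiar device in relativistic stationary backgrounds \cite{Fur}.

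In section 2 the twist and the critical mass are defined. The action is given in section 3. Section 4 contains the hamiltonian analysis, with gauge fixing in section 4.1 and the Schroedinger equation in section 4.2. The basic inequality is derived in section 5. The main results, on stationary backgrounds, are in section 6. In section 7 a uniform twist is solved exactly, which also provides consistency checks. Section 8 contains our conclusions.

\section{Basics of Newton-Cartan Geometry with Torsion}

Spacetime has dimension $d+1$ with $d\geq2$, and all fields are smooth unless stated otherwise. The Newton-Cartan elements satisfy,
\begin{equation}
h^{\mu\nu}\tau_\nu=h_{\mu\nu}v^\nu=0\,;\qquad v^\mu\tau_\mu=1\,;\qquad h^{\mu\nu}h_{\nu\rho}=\delta^\mu_\rho-v^\mu\tau_\rho
\label{nc}
\end{equation}
Our $v^\mu$ is the $\tau^\mu$ of \cite{B}. A vector annihilated by $\tau$ is called spatial, and $h_{\mu\nu}$ is positive definite on such vectors. The volume density is $e=\det(\tau_\mu\tau_\nu+h_{\mu\nu})^{1/2}$. A local (Milne) boost with spatial parameter $w^\mu$ leaves $\tau_\mu$, $h^{\mu\nu}$ and $e$ fixed, while,
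\begin{equation}
v^\mu\to v^\mu+w^\mu\,;\qquad h_{\mu\nu}\to h_{\mu\nu}-\tau_\mu w_\nu-\tau_\nu w_\mu+w^2\tau_\mu\tau_\nu
\label{boost}
\end{equation}
where $w_\mu=h_{\mu\nu}w^\nu$.

No condition is placed on the torsion $\tau_{\mu\nu}=\partial_\mu\tau_\nu-\partial_\nu\tau_\mu$. Its components $\tau_{ab}$ in an orthonormal spatial frame form the twist, which vanishes exactly when $\tau\wedge d\tau=0$. Let the nonzero eigenvalues of this antisymmetric matrix be $\pm ib_1,\dots,\pm ib_s$, with $b_j>0$. We define the critical mass by,
\begin{equation}
m_c=\frac{\hbar}{2}\sum_{j=1}^s b_j
\label{mc}
\end{equation}
This is a boost invariant scalar. Being proportional to the trace norm of $\tau_{ab}$, it is continuous even where $s$ jumps. For $d=3$ there is at most one pair of eigenvalues and $m_c=\hbar b/2$.

\section{Covariantised Action with a Variable Mass}

The Hooke term of \cite{B} contains $h_{\mu\nu}x^\mu x^\nu$. This is not a scalar, because coordinates are not the components of a vector. We replace it by $h_{\mu\nu}q^\mu q^\nu$, where $q^\mu$ is a spatial vector field giving the displacement from the centre of the oscillator. It is the analogue of the Poincar\'e coordinates of \cite{GN}. For any positive function $m(x)$ on spacetime, we take the action,
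\begin{equation}
S=\int d\lambda\Big[\frac m2\,\frac{h_{\mu\nu}x'^\mu x'^\nu}{\tau.x'}+A_\mu x'^\mu-U\,\tau.x'\Big]\,;\qquad
U=-\frac{\epsilon m}{2R^2}h_{\mu\nu}q^\mu q^\nu
\label{action}
\end{equation}
Here $x'=dx/d\lambda$, $\tau.x'=\tau_\mu x'^\mu>0$, $R$ is the cosmological radius, and $\epsilon=+1$ $(-1)$ in the de Sitter (anti-de Sitter) case. For constant $m$ the first two terms are the standard particle action, with $A_\mu/m$ the mass gauge field \cite{ABGR}.

The action is invariant under diffeomorphisms and reparametrisations. It changes by a boundary term when a gradient is added to $A_\mu$. Under (\ref{boost}) the potential $U$ is unchanged since $q^\mu$ is spatial. The variation of the kinetic term is cancelled by,
\begin{equation}
A_\mu\to A_\mu+m\Big(w_\mu-\frac12w^2\tau_\mu\Big)
\label{boostA}
\end{equation}
This cancellation involves no integration by parts, so it holds for a variable mass.

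In any one chart, the action of \cite{B} is recovered by taking $m$ constant, $A=0$, $\epsilon=-1$ and $q^\mu=x^\mu-v^\mu\tau_\nu x^\nu$. In flat space with $m=m(t)$, $A_t=0$ and $A_i=A_i(t)$, the equation of motion is $d(m\dot x^i)/dt=\epsilon mx^i/R^2-\dot A_i$. Choosing $\dot A_i=-\dot m\,u_i(t)$ gives Newton's law for a body that exchanges matter of prescribed velocity $u_i(t)$.

\section{Hamiltonian Formulation}

The momenta $p_\mu$ following from (\ref{action}) are given by,
\begin{equation}
\pi_\mu\equiv p_\mu-A_\mu=m\frac{h_{\mu\nu}x'^\nu}{\tau.x'}-\Big(\frac{m\,h_{\rho\nu}x'^\rho x'^\nu}{2(\tau.x')^2}+U\Big)\tau_\mu
\end{equation}
Using (\ref{nc}) we find the constraint,
\begin{equation}
\Phi=v^\mu\pi_\mu+\frac1{2m}h^{\mu\nu}\pi_\mu\pi_\nu+U\approx0
\label{constraint}
\end{equation}
The $d$ spatial components of $\pi_\mu$ take arbitrary values, so there is no other primary constraint. The lagrangian is homogeneous of degree one in the velocities. Hence the canonical hamiltonian vanishes and the total hamiltonian \cite{Dirac} is a multiple of $\Phi$. Contracting the equation for $x'^\mu$ with $\tau_\mu$ identifies the multiplier as $\tau.x'$.

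It was suggested in \cite{B} that a mass $m(t)$ makes the constraint explicitly time dependent and invalidates the usual brackets. This difficulty does not arise. The evolution parameter is $\lambda$, while $t$ is a phase space coordinate. Thus $\Phi$ has no explicit $\lambda$ dependence, and $\{\Phi,\Phi\}=0$ shows that it is preserved. It is the only constraint, and it is first class, for every $m(x)$ and every torsion.

\subsection{Gauge fixing}

Consider a gauge condition $T(x)-\lambda\approx0$, with $T$ a function on spacetime. It is admissible if the bracket,
\begin{equation}
\{T,\Phi\}=v^\mu\partial_\mu T+\frac1mh^{\mu\nu}\partial_\mu T\,\pi_\nu
\end{equation}
vanishes nowhere on the constraint surface. Since the spatial momenta are arbitrary, this holds exactly when $h^{\mu\nu}\partial_\mu T=0$ and $dT\neq0$. Equivalently, $\tau=\Theta\,dT$ for some function $\Theta$. By the Frobenius theorem, such a gauge exists locally if and only if the twist vanishes.

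In that case we take $T=t$ as a coordinate. The variables $(x^i,p_j)$ commute with the gauge condition, so their Dirac brackets are canonical. Solving (\ref{constraint}) for $p_t$ gives the hamiltonian,
\begin{equation}
H=-p_t=\Theta\Big(v^i\pi_i+\frac1{2m}h^{ij}\pi_i\pi_j+U\Big)-A_t
\end{equation}
This extends the gauge fixed result of \cite{B} to an arbitrary mass function.

\subsection{Schroedinger equation from Dirac quantisation}

In the presence of twist we impose the constraint on the wave function. From now on $\pi_\mu=-i\hbar\partial_\mu-A_\mu$. The Schroedinger equation is,
\begin{equation}
\hat\Phi\psi=\Big[\frac1{2e}\,\pi_\mu\frac{e\,h^{\mu\nu}}{m}\pi_\nu+v^\mu\pi_\mu-\frac{i\hbar}{2e}\partial_\mu(ev^\mu)+U\Big]\psi=0
\label{sch}
\end{equation}
For compactly supported $\psi$, the expectation value of $\hat\Phi$ is the spacetime integral,
\begin{equation}
{\cal Q}[\psi]={\cal K}[\psi]+\int e\,\Big({\rm Re}\,\bar\psi v^\mu\pi_\mu\psi+U|\psi|^2\Big)\,;\qquad
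{\cal K}[\psi]=\int\frac e{2m}h^{\mu\nu}\,\overline{\pi_\mu\psi}\,\pi_\nu\psi
\label{form}
\end{equation}
Under (\ref{boost}) and (\ref{boostA}), $\cal K$ changes by $\int e\,(\frac m2w^2|\psi|^2-{\rm Re}\,\bar\psi w^\mu\pi_\mu\psi)$. The second term of $\cal Q$ changes by the opposite amount, so (\ref{sch}) is boost invariant. For constant mass this is the minimal coupling of \cite{DK,J,GPR}. Other real symmetric orderings of the kinetic term only add a real function to $U$, and $U$ is kept general below.

Phase invariance gives the conservation law,
\begin{equation}
\partial_\mu(ej^\mu)=0\,;\qquad j^\mu=v^\mu|\psi|^2+\frac1mh^{\mu\nu}\,{\rm Re}\,\bar\psi\pi_\nu\psi
\label{current}
\end{equation}
Without twist, the density $ej^t$ is the usual $\sqrt{\det h_{ij}}\,|\psi|^2$. Conservation requires the terms in (\ref{sch}) that contain derivatives of the background. These are absent from the equation of \cite{B}, although the two equations agree in the flat limit.

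\section{Critical Mass in a General Background}

With twist, a displacement in time can be produced by commuting spatial displacements. We now show that for a light particle the time derivative in (\ref{sch}) can then be absorbed in the kinetic term.

Let $J^{\mu\nu}$ be a real antisymmetric tensor with $J^{\mu\nu}\tau_\nu=0$. Define the real quantity,
\begin{equation}
{\cal J}[\psi]=\int\frac{ie}{2m}J^{\mu\nu}\,\overline{\pi_\mu\psi}\,\pi_\nu\psi\,;\qquad |{\cal J}|\leq\sup\|J\|\,{\cal K}
\label{J}
\end{equation}
where $\|J\|$ is the operator norm in an orthonormal spatial frame. We integrate by parts and use $[\pi_\mu,\pi_\nu]=i\hbar F_{\mu\nu}$, with $F=dA$. This gives,
\begin{equation}
{\cal J}=\int e\,\Big({\rm Re}\,\bar\psi Z^\nu\pi_\nu\psi-\frac{\hbar}{4m}J^{\mu\nu}F_{\mu\nu}|\psi|^2\Big)\,;\qquad
Z^\nu=\frac\hbar e\,\partial_\mu\Big(\frac{eJ^{\mu\nu}}{2m}\Big)
\label{parts}
\end{equation}
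Although $J$ is spatial, $Z$ is not. Differentiating $J^{\mu\nu}\tau_\nu=0$ we obtain,
\begin{equation}
\tau_\nu Z^\nu=-\frac12J^{ab}\beta_{ab}\,;\qquad \beta_{ab}=\frac{\hbar}{2m}\tau_{ab}
\label{tauZ}
\end{equation}
The nonzero eigenvalues $\pm i\beta_j$ of the matrix $\beta$ satisfy $\sum_j\beta_j=m_c/m$.

Suppose that $m_c/m\geq1+2\kappa$ in some region, with $\kappa>0$ a constant. Put $\eta=\kappa/d$ and choose,
\begin{equation}
J=\frac1\theta\,\beta\,(\eta^2-\beta^2)^{-1/2}\,;\qquad \theta=\sum_j\frac{\beta_j^2}{\sqrt{\eta^2+\beta_j^2}}
\label{choice}
\end{equation}
The matrix $\eta^2-\beta^2$ is positive definite and $\theta=-\frac12{\rm tr}\,[\beta^2(\eta^2-\beta^2)^{-1/2}]$. Each term of $\theta$ is at least $\beta_j^2/(\beta_j+\eta)\geq\beta_j-\eta$, so $\theta\geq1+\kappa$. It follows that $J$ is a smooth function of $\beta$, even where the rank changes, and that,
\begin{equation}
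\frac12J^{ab}\beta_{ab}=1\,;\qquad \|J\|\leq1-\delta\,;\qquad\delta=\frac{\kappa}{1+\kappa}
\end{equation}
By (\ref{tauZ}) the vector $Y^\mu=Z^\mu+v^\mu$ is spatial. We use (\ref{parts}) to eliminate $v^\mu\pi_\mu$ from (\ref{form}), and find the identity,
\begin{equation}
{\cal Q}={\cal K}-{\cal J}+\int e\,\Big[{\rm Re}\,\bar\psi Y^\mu\pi_\mu\psi+\Big(U-\frac\hbar{4m}J^{\mu\nu}F_{\mu\nu}\Big)|\psi|^2\Big]
\end{equation}
Only spatial derivatives remain. By (\ref{J}), ${\cal K}-{\cal J}\geq\delta{\cal K}$. The modulus of the term containing $Y$ is at most $\frac\delta2{\cal K}+\int e\frac m\delta|Y|^2|\psi|^2$. Therefore, for $\psi$ supported in the region,
\begin{equation}
{\cal Q}[\psi]\geq\frac\delta2\,{\cal K}[\psi]+\int e\,(U-W)|\psi|^2\,;\qquad
W=\frac m\delta|Y|^2+\frac{\hbar}{4m}J^{\mu\nu}F_{\mu\nu}
\label{master}
\end{equation}
Note that $W$ does not depend on $U$.

Let $\psi$ be a smooth solution of (\ref{sch}) and $\chi$ a real cutoff supported in the region. The relation ${\rm Re}\int e\chi^2\bar\psi\hat\Phi\psi=0$ gives,
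\begin{equation}
{\cal Q}[\chi\psi]=\int\frac{e\hbar^2}{2m}h^{\mu\nu}\partial_\mu\chi\,\partial_\nu\chi\,|\psi|^2
\end{equation}
By (\ref{master}), ${\cal K}[\chi\psi]$ is then controlled by the $L^2$ norm of $\psi$ on the support of $\chi$. Since the twist is nonzero, a spatial frame $X_a$ and its commutators span the tangent space. In this situation H\"ormander's estimate \cite{Hor} states that $\|f\|_{H^\alpha}\leq C(\sum_a\|X_af\|+\|f\|)$ for some $\alpha>0$ and all $f$ supported in a fixed compact set. By Rellich's theorem, a family of solutions bounded in $L^2$ is therefore locally precompact. There is no analogue of a sequence of plane waves of increasing frequency.

Next suppose that $m>m_c$ at a point. Choose coordinates $(t,y^a)$ centred there, with $\partial_t=v$ and $\partial_a$ spatial and orthonormal at the origin. A quadratic redefinition of $t$ removes the symmetric part of $\partial_\mu\tau_\nu(0)$, so that,
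\begin{equation}
\tau_t=1+O(|t|+|y|)\,;\qquad\tau_a=\frac12\tau_{ba}(0)y^b+O(|t|+|y|^2)
\end{equation}
Take $\psi_\ell=\phi(t/\ell^2,y/\ell)$, with $\phi$ smooth and compactly supported. As $\ell\to0$,
\begin{equation}
\ell^2\,{\cal Q}[\psi_\ell]/\|\psi_\ell\|^2\to{\cal Q}_0[\phi]/\|\phi\|^2
\end{equation}
Here ${\cal Q}_0$ is (\ref{form}) with a flat spatial metric, constant mass, $A=U=0$ and $\tau=dt+a$, where $a=\frac12\tau_{ba}(0)y^bdy^a$. Now put $\phi=\chi(t/L)e^{-iEt/\hbar}u(y)$ with $E>0$. As $L\to\infty$, the last quotient tends to the expectation value in $u$ of $(-i\hbar\nabla+Ea)^2/2m-E$. The spectrum of this Landau operator begins at $E(m_c/m-1)<0$. Thus $\phi$ can be chosen with ${\cal Q}_0[\phi]<0$. We have shown the following.

\medskip
\noindent{\bf (I)} {\it On any background, $\hat\Phi$ is bounded below near a point where $m<m_c$, and families of solutions bounded in $L^2$ are locally precompact there. In every neighbourhood of a point where $m>m_c$, the operator $\hat\Phi$ is unbounded below.}

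\section{Stationary Backgrounds and their Energy Levels}

We now determine when quantum states exist. Let spacetime be ${\bf R}\times\Sigma$, with all fields independent of $t$ and $\Theta=\tau_t>0$. A boost sets $v=\Theta^{-1}\partial_t$, so that $h_{\mu\nu}$ is a metric $g_{ij}$ on $\Sigma$. The replacement $(\tau,v,m,U)\to(\tau/\Theta,\Theta v,m/\Theta,\Theta U)$ preserves both (\ref{form}) and the ratio $m/m_c$. Finally, the part $A_t\tau$ of $A$ can be absorbed in $U$. Without loss of generality we therefore take,
\begin{equation}
\tau=dt+a_idx^i\,;\qquad v=\partial_t\,;\qquad A=A_idx^i
\end{equation}
The spatial vectors are spanned by $\partial_i-a_i\partial_t$, and the twist is the two form $da$ on $\Sigma$.

For $\psi=e^{-iEt/\hbar}u(x)$, equation (\ref{sch}) becomes,
\begin{equation}
H(E)u=Eu\,;\qquad H(E)=K(E)+U
\label{pencil}
\end{equation}
where the kinetic operator is defined by,
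\begin{equation}
\langle u,K(E)u\rangle=\int_\Sigma\frac{\sqrt g}{2m}\,\big|(-i\hbar\nabla-A+Ea)u\big|^2
\end{equation}
The twist acts as a magnetic field whose charge is the energy. A real $E$ for which (\ref{pencil}) has a nonzero normalisable solution will be called a level. We write $N(E)$ for the number of levels below $E$, counted with multiplicity.

We assume that $\Sigma$ is compact without boundary, or that it is complete and,
\begin{equation}
\begin{gathered}
m,\ 1/m,\ \nabla m,\ dA,\ da,\ \nabla da\quad\text{are bounded}\,;\\
U\to+\infty\ \text{at infinity}\,;\qquad|a|^2\leq C(1+|U|)
\end{gathered}
\label{hyp}
\end{equation}
The second line holds for an anti-de Sitter Hooke potential of quadratic growth when $a$ grows at most linearly. For compact $\Sigma$ either sign of $\epsilon$ is allowed.

Define $H(E)$ by closing its quadratic form on compactly supported smooth functions. The bound on $a$ makes the form domain $\cal D$ independent of $E$. The growth of $U$ makes its embedding in $L^2$ compact. Hence $H(E)$ has discrete eigenvalues $\lambda_1(E)\leq\lambda_2(E)\leq\dots$, which are continuous in $E$ \cite{Kato}. As a map from $\cal D$ to its dual, $H(E)-E$ is polynomial in $E$, Fredholm for real $E$ and invertible for $E<U_{\min}=\min U$. By the analytic Fredholm theorem its inverse is meromorphic near the real axis. The levels are thus discrete, of finite multiplicity and not less than $U_{\min}$.

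The levels control all solutions that are tempered in $t$ with values in $\cal D$. The Fourier transform of such a solution is supported on the levels, since $H(E)-E$ has a smooth inverse elsewhere. At a pole $E_0$ of order $p$ it is annihilated by $(E-E_0)^p$, so it is a combination of $\delta(E-E_0)$ and its first $p-1$ derivatives. The coefficients obey a triangular system with $H(E_0)-E_0$ on the diagonal, which has a finite dimensional kernel. Thus the tempered solutions form a finite dimensional space if there are finitely many levels, and vanish if there are none.

\subsection{Below the critical mass}

Suppose that $\sup_\Sigma m/m_c<1$, so that (\ref{choice}) can be used everywhere. For $\psi=e^{-iEt/\hbar}u$ with real $E$, all the integrands leading to (\ref{master}) are independent of $t$. That inequality therefore holds with integration over $\Sigma$ alone. The function $W$ is bounded by (\ref{hyp}), so the inequality extends to $u\in{\cal D}$.

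For a normalised solution of (\ref{pencil}) we have ${\cal Q}=0$ and $E=\langle K(E)\rangle+\langle U\rangle$. Then (\ref{master}) gives,
\begin{equation}
\frac\delta2\langle K(E)\rangle+\langle U\rangle\leq\sup W
\label{key}
\end{equation}
Since $\delta/2<1$, the left side is at least $\frac\delta2(E-U_{\min})+U_{\min}$. Every level thus satisfies,
\begin{equation}
U_{\min}\leq E\leq U_{\min}+\frac2\delta\big(\sup W-U_{\min}\big)
\label{ceiling}
\end{equation}
Being discrete, the levels are finite in number.

Now write $U=U_0+U_1/R^2$, where $U_1/R^2\geq0$ is the anti-de Sitter Hooke term and $U_0$ is bounded below. We assume that $U_1$ vanishes only on a set of measure zero, and tends to infinity if $\Sigma$ is not compact. The diamagnetic inequality \cite{AHS} applied to (\ref{key}) gives, for $f=|u|$,
\begin{equation}
\int_\Sigma\sqrt g\,\Big(\frac{\delta\hbar^2}{4m}|\nabla f|^2+\frac{U_1}{R^2}f^2\Big)\leq\sup W-\inf U_0
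\end{equation}
The right side is independent of $E$ and $R$. Suppose that levels existed for a sequence $R\to0$. By compactness a subsequence of the normalised functions $f$ would converge in $L^2$. Its limit would have unit norm and satisfy $\int\sqrt g\,U_1f^2=0$, which is impossible. We arrive at the first half of the main result.

\medskip
\noindent{\bf (II)} {\it If $\sup m/m_c<1$ there are only finitely many levels, and they obey (\ref{ceiling}). For an anti-de Sitter Hooke term as above, there is an $R_0>0$ such that for $R<R_0$ there are no levels and no nonzero tempered solutions.}

\subsection{Above the critical mass}

Let $N_-(E)$ be the number of indices $j$ with $\lambda_j(E)<E$. For each such $j$, the continuous function $\lambda_j(E')-E'$ is positive for $E'<U_{\min}$ and negative at $E'=E$. It has a zero in between, so,
\begin{equation}
N(E)\geq N_-(E)
\label{flow}
\end{equation}

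We estimate the right side by Demailly's theorem \cite{Dem}, in the following form. Let $D$ be a smooth relatively compact domain and $V$ a continuous function on its closure. Let $n_k$ be the number of negative Dirichlet eigenvalues of the form,
\begin{equation}
\int_D\sqrt g\,\Big(\frac1k\big|(-i\nabla+ka)f\big|^2-V|f|^2\Big)
\label{demform}
\end{equation}
As the integer $k$ tends to infinity, every limit point of $k^{-d/2}n_k$ lies between $\int_D\sqrt g\,\nu(V)$ and $\int_D\sqrt g\,\nu(V+0)$, where,
\begin{equation}
\nu(V)=\frac{2^{s-d}\pi^{-d/2}}{\Gamma(\frac d2-s+1)}\,b_1\cdots b_s\sum_{n_1,\dots,n_s\geq0}\Big[V-\sum_j(2n_j+1)b_j\Big]_+^{\frac d2-s}
\label{nu}
\end{equation}
Here $s$ and $b_j$ depend on the point, and $\nu(V+0)$ is the limit from above. The symbol $[z]_+^\gamma$ means $z^\gamma$ for $z>0$ and zero otherwise.

The conclusion survives if a uniformly bounded complex one form is added to $ka$, or if a function tending uniformly to zero is added to $V$. Indeed, for any small $\rho>0$, the quantity $|\xi+\zeta|^2$ lies between $(1-\rho)|\xi|^2-\rho^{-1}|\zeta|^2$ and $(1+\rho)|\xi|^2+2\rho^{-1}|\zeta|^2$. For large $k$ the perturbed count therefore lies between the counts for $(V-\rho)/(1+\rho)$ and $(V+\rho)/(1-\rho)$, and we let $\rho\to0$. In particular $k$ need not be an integer.

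Restrict the form of $H(E)-E$ to $D$, substitute $u=\sqrt{2m}\,f$ and divide by $\hbar E$. Up to perturbations of the kind just described, the result is (\ref{demform}) with $k=E/\hbar$ and $V=2m/\hbar$. Using the min-max principle and (\ref{flow}), and letting $D$ exhaust $\Sigma$, we find,
\begin{equation}
\liminf_{E\to\infty}\Big(\frac\hbar E\Big)^{d/2}N(E)\geq\int_\Sigma\sqrt g\,\nu\Big(\frac{2m}\hbar\Big)
\label{lower}
\end{equation}
By (\ref{mc}) and (\ref{nu}), the integrand is positive exactly on the open set where $m>m_c$. This gives the second half of the main result.

\medskip
\noindent{\bf (III)} {\it If $m>m_c$ at one point of $\Sigma$ there are infinitely many levels, whatever the value of $R$. Their number obeys (\ref{lower}).}

\subsection{Positivity of the norm and counting of levels}

The natural norm of a solution is the flux of (\ref{current}) through a surface of constant $t$. For stationary states, the corresponding inner product at $t=0$ is,
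\begin{equation}
\langle\psi_1,\psi_2\rangle_{\rm ph}=\Big\langle u_1,\Big[1-H'\Big(\frac{E_1+E_2}2\Big)\Big]u_2\Big\rangle
\label{norm}
\end{equation}
where $H'=dH/dE$. Since $H$ is quadratic in $E$, we have $(E_1-E_2)H'(\frac{E_1+E_2}2)=H(E_1)-H(E_2)$. States of different energy are therefore orthogonal. Positivity, however, needs a hypothesis. On a flat torus with constant $a$ the eigenvalues are parabolas in $E$, and a parabola that meets the line $\lambda=E$ twice gives two states with norms of opposite sign.

We prove positivity for scale invariant backgrounds. By this we mean that $\Sigma={\bf R}^d$ and $A=0$, and that for all $c>0$,
\begin{equation}
g_{ij}(cx)=g_{ij}(x),\quad m(cx)=m(x),\quad a_i(cx)=c\,a_i(x),\quad U(cx)=c^2U(x)
\label{scale}
\end{equation}
The fields are smooth, and $U$ is positive, away from the origin. Their dependence on direction is arbitrary. An example is the Hooke term $U=mg_{ij}x^ix^j/2R^2$ of \cite{B}.

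The derivative bounds in (\ref{hyp}) may fail at the origin, but they are not needed here. The form domain is that of the ordinary oscillator, ${\cal D}=\{u\in H^1:|x|u\in L^2\}$. Hence the discreteness of the levels and (\ref{flow}) still hold.

The unitary dilation $u(x)\to c^{d/2}u(cx)$ shows that $H(E)$ is equivalent to $c^2K(E/c^2)+U/c^2$. All levels are positive since $H(E)>0$. Taking $c^2=E$ we obtain,
\begin{equation}
H(E)\simeq\tilde H(E)=E\,K(1)+\frac UE
\label{tilde}
\end{equation}
Both sides are analytic families of forms on $\cal D$. For such a family, the slopes of the analytic branches through an eigenvalue are the eigenvalues of the derivative of the form, restricted to the eigenspace \cite{Kato}. On the eigenspace where $\tilde H(E)=E$ we have, as quadratic forms,
\begin{equation}
1-\tilde H'(E)=1-K(1)+\frac U{E^2}=\frac{2U}{E^2}>0
\end{equation}
All the slopes are therefore less than one. The family $H(E)$ has the same branches, so $1-H'(E)$ is positive definite on its eigenspace too. Thus (\ref{norm}) is positive definite.

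By (\ref{tilde}), $\lambda_j(E)/E$ is the $j$-th eigenvalue of $K(1)+U/E^2$, which is strictly decreasing in $E$. Each $j$ gives at most one level, and (\ref{flow}) becomes the equality $N=N_-$.

To evaluate it we take $c^2=1/E$ instead. Then $N(E)$ is the number of negative eigenvalues of,
\begin{equation}
E^{-2}K(E^2)+U-1
\label{semi}
\end{equation}
Put $k=E^2/\hbar$ and fix $L$ so that $U\geq2$ for $|x|\geq L$. On the shell $r<|x|<2L$, the substitution $u=\sqrt{2m/\hbar}\,f$ turns (\ref{semi}) into (\ref{demform}) with $V=2m(1-U)/\hbar$, up to a bounded one form. This gives a lower bound on $N(E)$.

For the upper bound take a partition $\chi_0^2+\chi_1^2+\chi_2^2=1$ subordinate to the ball $|x|<2r$, the shell and the exterior $|x|>L$. The form of (\ref{semi}) at $u$ is the sum of its values at $\chi_lu$, up to $O(1/k)\|u\|^2$. Hence $N(E)$ is at most the sum of the three Dirichlet counts, with $U$ lowered by $O(1/k)$. The exterior contributes nothing for large $k$, and the shell is covered by Demailly's theorem.

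In the ball, $g_{ij}$ and $m$ are bounded above and below. The count there is at most the number of Dirichlet eigenvalues below $Ck$ of the euclidean operator $(-i\nabla+ka)^2$, with $C$ independent of $r$. The diamagnetic bound on the heat kernel \cite{AHS}, taken at time $1/Ck$, limits this number to a constant times $r^dk^{d/2}$. We now let $k\to\infty$ and then $r\to0$.

On each ray $m$ and $b_j$ are constant while $U$ is strictly increasing. Thus $\nu(V)=\nu(V+0)$ almost everywhere and the two bounds agree, giving,
\begin{equation}
\lim_{E\to\infty}\frac{N(E)}{E^d}=\hbar^{-d/2}\int d^dx\,\sqrt g\;\nu\Big(\frac{2m}\hbar(1-U)\Big)
\label{weyl}
\end{equation}
The unit of energy that appears as $1$ in these formulas is arbitrary, by (\ref{scale}).

\medskip
\noindent{\bf (IV)} {\it On every scale invariant background the conserved norm is positive on the span of the stationary states. Time translations act unitarily on its completion, with positive energy. The number of levels obeys (\ref{weyl}), and the limit is nonzero exactly when $m>m_c$ in some direction.}

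\section{Newton-Hooke Particle in a Uniform Twist}

Take flat space, constant mass and $A=0$, with $\omega=1/R$ and,
\begin{equation}
U=\frac12m\omega^2|x|^2\,;\qquad a=\frac12\sum_{j=1}^sb_j\,\big(x^{2j-1}dx^{2j}-x^{2j}dx^{2j-1}\big)
\end{equation}
Write ${\bf x}_j$, ${\bf p}_j$ and $L_j$ for the position, momentum and angular momentum in the $j$-th plane. With $E=-p_t$, the classical constraint is $\Phi=H(E)-E$. The $j$-th plane contributes the Fock-Darwin hamiltonian \cite{FD},
\begin{equation}
\frac{{\bf p}_j^2}{2m}+\frac m2\Omega_j^2{\bf x}_j^2+\frac{b_jE}{2m}L_j\,;\qquad\Omega_j=\sqrt{\omega^2+\Big(\frac{b_jE}{2m}\Big)^2}
\end{equation}
The other $d-2s$ directions are ordinary oscillators, whose total action variable we call $I_0$.

By section 4.1, no function on spacetime fixes the gauge. A function of the momenta does. Define,
\begin{equation}
{\bf X}_j=\sqrt{m\Omega_j}\,{\bf x}_j\,;\qquad{\bf P}_j=\frac{{\bf p}_j}{\sqrt{m\Omega_j}}\,;\qquad T=t-\sum_j\frac{1}{2\Omega_j}\frac{d\Omega_j}{dE}\,{\bf x}_j\cdot{\bf p}_j
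\end{equation}
leaving the remaining variables unchanged. This transformation is canonical, because $P\,dX-E\,dT$ differs from $p\,dx-E\,dt$ by $d[E(t-T)]$. Introduce the action variables $I_j^\pm=\frac14({\bf P}_j^2+{\bf X}_j^2)\pm\frac12L_j\geq0$. The constraint then reads,
\begin{equation}
E\Big(1-\frac1m\sum_jb_jI_j^+\Big)=\sum_j\sigma_j(E)\,(I_j^++I_j^-)+\omega I_0\,;\qquad\sigma_j=\Omega_j-\frac{b_jE}{2m}
\label{actions}
\end{equation}
Each $\sigma_j$ is positive and decreasing. Any solution has $E=H\geq0$, and the right side is positive unless all the actions vanish. Hence there is a solution, and then only one, exactly when,
\begin{equation}
\sum_jb_jI_j^+<m
\label{domain}
\end{equation}
On the constraint surface,
\begin{equation}
\{T,\Phi\}=1-\frac1m\sum_jb_jI_j^+-\sum_j\frac{d\sigma_j}{dE}(I_j^++I_j^-)>0
\end{equation}
This bracket is constant along each orbit, so $T=\lambda$ is a global gauge. The reduced phase space is the domain (\ref{domain}) in ${\bf R}^{2d}$.

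Since $H(E)$ is quadratic, its exact eigenvalues follow by putting $I_j^+=\hbar(n_j+\frac12)$, and likewise for the other modes. Condition (\ref{domain}) becomes,
\begin{equation}
m_c+\hbar\sum_jn_jb_j<m
\label{allowed}
\end{equation}
There are no states for $m\leq m_c$, at any $R$, although classical motions exist for every mass. For $d=3$ the reduced phase space is ${\bf R}^4$ times a disc of area $2\pi m/b$. The particle has states exactly when this area exceeds $\pi\hbar$.

For $d=3$, squaring (\ref{actions}) gives a quadratic equation in $E$. Let $\mu=m_c/m$, and let $n$, $n'$, $l$ be the quantum numbers of $I^+$, $I^-$, $I_0$. The levels are,
\begin{equation}
E=\frac{\hbar\omega}\Delta\Big[\big(1-(n-n')\mu\big)\big(l+\tfrac12\big)+(n+n'+1)\sqrt{\Delta+\mu^2\big(l+\tfrac12\big)^2}\,\Big]
\label{levels}
\end{equation}
where $\Delta=[1-(2n+1)\mu][1+(2n'+1)\mu]$ and $(2n+1)\mu<1$.

Some checks can now be made. As $\mu\to0$, (\ref{levels}) reduces to the oscillator spectrum $\hbar\omega(n+n'+l+\frac32)$, which is that of the flat limit in \cite{B}. The ground state energy,
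\begin{equation}
E_0=\hbar\omega\,\frac{1+\sqrt{4-3\mu^2}}{2(1-\mu^2)}
\end{equation}
diverges as $m$ decreases to $m_c$, which shows how the states disappear. For large $E$ we have $\sigma\simeq m\omega^2/bE$. Counting the pairs $(n',l)$ in (\ref{actions}) for each allowed $n$ gives,
\begin{equation}
N(E)\simeq\Big(\frac E{\hbar\omega}\Big)^3\mu\sum_{n\geq0}\big[1-(2n+1)\mu\big]_+^2
\end{equation}
The same expression follows from (\ref{weyl}), with $\nu(V)=\frac b{2\pi^2}\sum_n[V-(2n+1)b]_+^{1/2}$. As $\mu\to0$ it tends to the oscillator value $\frac16(E/\hbar\omega)^3$.

Finally, this model shows that the strict inequalities in (II) and (III) cannot be relaxed. At $m=m_c$ there are no levels, by (\ref{allowed}). Now replace $U$ by $U-\hbar\omega$, which is not a gauge transformation because $\tau$ is not closed. For $d=3$, $m=m_c$ and $n=l=0$, the level equation becomes $(n'+1)\sigma(E)=\omega/2$. As $E$ runs from $0$ to $\infty$, $\sigma$ falls from $\omega$ to $0$, so there is a root for every $n'$. At the critical mass the number of levels can thus be either zero or infinite.

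\section{Conclusions}

We have formulated the Newton-Hooke particle on a Newton-Cartan background with arbitrary torsion and with a variable mass. There is a single first class constraint in all cases, which settles the question about variable mass raised in \cite{B}. A time function on spacetime fixes the gauge only when the twist vanishes.

The main result is that the twist imposes a sharp threshold on the mass, $m_c=\frac\hbar2\sum_jb_j$. On the stationary backgrounds of section 6, a particle that is uniformly lighter has finitely many states, and none if the Hooke potential is steep enough. A particle that is heavier at one point has infinitely many. The threshold is proportional to $\hbar$ and has no classical counterpart. Above it, scale invariant backgrounds carry a unitary quantum theory of stationary states, even though they may have no absolute time.

These results refer to minimal coupling. For time dependent backgrounds we have proved only the local statement (I). In noncompact space our counting of levels requires a confining potential, so the de Sitter case is not covered there. It would also be useful to know which stationary backgrounds, besides the scale invariant ones, have a positive conserved norm.

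\end{document}
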